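\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
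\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\title[Degenerate mean field games with common noise]{A short proof of existence for mean field games with common noise and degenerate idiosyncratic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cardaliaguet, Seeger and Souganidis that the mean field game system with common noise and degenerate idiosyncratic noise has a weak solution. We solve a uniformly parabolic system driven by a random walk, and then take one limit in law of the value function and the population together. No existence or stability theory for the degenerate backward stochastic Hamilton--Jacobi--Bellman equation is needed. A single duality estimate identifies the limiting drift and also gives uniqueness under monotonicity. The initial distribution may be any probability measure with a finite second moment.
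\end{abstract}

\maketitle

\section{Introduction}

This note is about the stochastic mean field game (MFG) system
\begin{equation}\label{mfg}
\left\{
\begin{aligned}
&du_t=\big[-\tr\big(\wt a_t(x;W_t,m_t)D^2u_t\big)+\wt H_t(x,Du_t;W_t,m_t)\big]dt+dM_t,\\
&\partial_tm_t=\dv\big[\dv\big(\wt a_t(x;W_t,m_t)m_t\big)+m_tD_p\wt H_t(x,Du_t;W_t,m_t)\big],\\
&u_T=\wt G(\cdot\,;W_T,m_T),\qquad m_0=\bar m_0,
\end{aligned}
\right.
\end{equation}
posed in $(0,T)\times\R^d$. The Brownian motion $W$ is a noise felt by all players. The first line is a backward stochastic Hamilton--Jacobi--Bellman (HJB) equation for the value function $u$, in which the unknown martingale $M$ keeps $u$ adapted. The second is a Fokker--Planck equation for the distribution $m$ of the players. The coefficients come from deterministic data $a=\sigma\sigma^\tau$, $H$ and $G$ through the rule
\[
\wt f(x;w,m):=f\big(x+\sqrt{2\beta}\,w,\ (\Id+\sqrt{2\beta}\,w)_\sharp m\big),
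\]
where $\beta>0$ and the variables $t$ and $p$ are left unchanged. Thus \eqref{mfg} is the MFG system with common noise, written in the frame that moves with the noise as in \cite{CDLL,CS,CSS}. The matrix $a$ may degenerate, so $u$ is in general only Lipschitz and semiconcave.

Cardaliaguet, Seeger and Souganidis \cite[Theorem 4.1]{CSS} proved that \eqref{mfg} has a probabilistically weak solution, with no monotonicity or separation assumption. They also showed \cite[Theorem 4.2]{CSS} that under the Lasry--Lions conditions the solution is unique and strong. Our aim is a shorter proof of these two theorems.

\subsection{Informal discussion of the main results}

The existence proof in \cite{CSS} starts with a Bernstein estimate in $3d$ variables. It then develops existence, comparison and stability for the degenerate stochastic HJB equation, and applies Kakutani's theorem on a quantized Wiener space. Finally it takes a limit in law of $(W,m)$, solves the HJB equation again on the limiting space, and compares this solution with the approximate ones through a coupling.

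Our proof of existence (Theorem \ref{T:exist}) rests on three observations.

First, one may replace $W$ by a random walk and add a small viscosity at the same time. Only classical parabolic equations then have to be solved. The best response is single valued, so Schauder's theorem gives an equilibrium. Uniform Lipschitz and semiconcavity bounds come from running one control from neighbouring initial points.

Second, the approximate value functions are themselves compact in law. They take values in a compact set of semiconcave functions, and against a test function they are martingales plus Lipschitz processes. We therefore take the limit of $(W,m,u)$ jointly and use the filtration that this triple generates. The HJB equation passes to the limit term by term. This is what removes the need for an existence and stability theory of that equation.

Third, the drift in the Fokker--Planck equation passes to the limit as soon as $u_t$ is differentiable $m_t$-almost everywhere. This follows from a duality estimate (Proposition \ref{P:dual}), valid for every measure solution of a Fokker--Planck equation with bounded drift. The same estimate gives uniqueness for the HJB equation and, in the monotone case, for the system (Theorem \ref{T:unique}).

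The statements obtained are somewhat more general than those of \cite{CSS}, where $\bar m_0$ has a bounded density and a moment of order greater than $2$. Here $\bar m_0\in\cP_2$ suffices. The existence result for the HJB equation alone with arbitrary adapted data \cite[Theorem 3.1]{CSS} is neither used nor reproved.

\subsection{Previous work}

MFG systems and the monotonicity argument are due to Lasry and Lions \cite{LL}. With common noise, the system was solved in the nondegenerate monotone case in \cite{CDLL}, and for $a=0$ in \cite{CS}. The closest work is \cite{CSS}, from which we take the notion of solution. Alternating deterministic HJB equations with conditional expectations is the scheme of \cite{CS,CSS}.

The plan of discretizing the common noise, finding a fixed point and passing to a weak limit belongs to Carmona, Delarue and Lacker \cite{CDL}, as does the use of the Yamada--Watanabe argument \cite{YW} for MFG. The Meyer--Zheng criterion \cite{MZ} has been used to build weak solutions of forward-backward equations in \cite{MZZ}, and weak MFG equilibria in \cite[Chapter 3]{CD}. More recent work treats rough common noise by compactification \cite{BHYY}, and degenerate systems with $C^{1,1}$ value functions and no common noise \cite{SW}.

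Proving semiconcavity by comparing controlled trajectories is classical \cite{Kr,YZ}, and a formal version appears in \cite[Section 1.3]{CSS}. So is the differentiability of the value function along optimal trajectories in first-order problems \cite{CaSi}. Our duality estimate is a relative of the commutation lemma of Mitake and Tran \cite{MT}, which treats stationary equations with scalar diffusion and uses an $L^\infty$ bound on $a\Delta u$. No such bound is available here. We replace it by an energy estimate in the spirit of the nonlinear adjoint method of Evans \cite{Ev}; see also \cite{CGMT}.

\subsection{Main assumptions}

We make the assumptions of \cite{CSS} on the data. The following hold with constants independent of $t\in[0,T]$ and $m\in\cP_2$.
\begin{enumerate}
\item[(A1)] $a=\sigma\sigma^\tau$, where $\sigma$ and $D_x\sigma$ are bounded and Lipschitz in $x$.
\item[(A2)] $G$ is bounded, Lipschitz and semiconcave in $x$.
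\item[(A3)] $H$ is $C^2$ in $(x,p)$, bounded and Lipschitz on $\R^d\times B_R$ for each $R$, and $D^2_{pp}H\ge c_0\Id$ with $c_0>0$.
\item[(A4)] There are $C_0,\lambda_0>0$ such that, with $\ell:=C_0+\lambda_0(p\cdot D_pH-H)$, for all $q\in\R^d$ and $|z|=1$,
\[
|D_xH|\le\ell,\qquad D^2_{pp}Hq\cdot q+2D^2_{px}Hz\cdot q+D^2_{xx}Hz\cdot z\ge-\ell .
\]
\item[(A5)] $\sigma$ and $H$ are continuous in $t$. For each $R$, the maps $\sigma$, $H$ and $G$ are $\bd_2$-Lipschitz in $m$, uniformly in $(t,x,p)\in[0,T]\times\R^d\times B_R$.
\end{enumerate}
Then $\wt\sigma$, $\wt H$ and $\wt G$ satisfy (A1)--(A4) uniformly in $(t,w,m)$ and are jointly continuous in all variables. By convexity and differentiability in $p$, the map $D_p\wt H$ is jointly continuous too.

The density bounds in \cite{CSS} also draw on the following condition, which is an explicit hypothesis in \cite{CS}:
\begin{equation}\label{extra}
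|D^2_{pp}H|+|D^2_{px}H|\le C_R\quad\text{for }|p|\le R .
\end{equation}
We use it only for the last assertion of Theorem \ref{T:exist}.

Let $L(x,\alpha):=\sup_p[-\alpha\cdot p-H(x,p)]$. By (A3), $L$ is $C^2$ and strictly convex in $\alpha$. At $\alpha=-D_pH(x,p)$ we have $L=p\cdot D_pH-H$ and $D_xL=-D_xH$. Moreover, $-D^2_{xx}Lz\cdot z$ is the quadratic form in (A4) evaluated at $q=-(D^2_{pp}H)^{-1}D^2_{px}Hz$. Hence
\begin{equation}\label{L}
-C\le L\le C(1+|\alpha|^2),\qquad |D_xL|\le C_0+\lambda_0L,\qquad D^2_{xx}L\le(C_0+\lambda_0L)\Id .
\end{equation}
The gap $\Gamma(x,\alpha,p):=L(x,\alpha)+H(x,p)+\alpha\cdot p$ is nonnegative, and
\begin{equation}\label{gap}
\text{if }\alpha=-D_pH(x,q),\text{ then }\ \Gamma(x,\alpha,q)=0\ \text{ and }\ \Gamma(x,\alpha,p)\ge\tfrac{c_0}2|p-q|^2 .
\end{equation}

\subsection{Organization of the paper}

Section \ref{S:prelim} collects standard facts. Section \ref{S:hjb} solves the HJB equation on a finite tree and proves the duality estimate. Section \ref{S:mfg} contains the two theorems.

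\subsection{Notation}

We write $\la\mu,\phi\ra$ for the action of a measure or distribution on a function. The set of probability measures on $\R^d$ with finite second moment is $\cP_2$, and $\bd_q$ is the $q$-Wasserstein distance. We fix a smooth probability density $\rho$ that is positive in the open ball $B_1$ and vanishes outside it. For any kernel $k$ we set $k_\delta:=\delta^{-d}k(\cdot/\delta)$.

For bounded coefficients $a$ and $b$, a solution of $\FP(a,b)$ is a weakly continuous path of probability measures satisfying $\partial_t\mu=\dv[\dv(a\mu)-b\mu]$ in the sense of distributions. By a cutoff argument, this is equivalent to
\[
\la\mu_t-\mu_s,\phi\ra=\int_s^t\la\mu_r,\tr(a_rD^2\phi)+b_r\cdot D\phi\ra\,dr\qquad\text{for all }s\le t\text{ and }\phi\in C^2_b .
\]

\section{Semiconcave functions and nondegenerate diffusions}\label{S:prelim}

Let $\cS_K$ be the set of functions $v:\R^d\to\R$ with $|v|\le K$, $|Dv|\le K$ and $D^2v\le K\Id$. It is a compact metric space for local uniform convergence. We put $Dv(x):=0$ where $v$ is not differentiable, and we measure the oscillation of the gradient by
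\[
V_\delta(v,x):=\iint\rho_\delta(x-y)\rho_\delta(x-y')\,|Dv(y)-Dv(y')|^2\,dy\,dy' .
\]

\begin{lemma}\label{L:sc}
Let $v\in\cS_K$, and let $v_n\to v$ in $\cS_K$.
\begin{enumerate}[(a)]
\item $D^2v$ is a measure, and $|D^2v|(\overline{B_\delta(x)})\le C_{K,d}\,\delta^{d-1}$ for all $x$ and $\delta\le1$.
\item If $x_n\to x$, $v_n$ is differentiable at $x_n$, and $v$ is differentiable at $x$, then $Dv_n(x_n)\to Dv(x)$. Moreover, $Dv_n\to Dv$ a.e.\ and $D^2v_n\to D^2v$ against $C_c$ functions.
\item $V_\delta$ is bounded and continuous on $\cS_K\times\R^d$. If $\liminf_{\delta\to0}V_\delta(v,x)=0$, then $v$ is differentiable at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The nonnegative matrix measure $K\Id-D^2v$ is controlled by its trace. Take a cutoff $\zeta$ equal to $1$ on $B_\delta(x)$ and supported in $B_{2\delta}(x)$. Testing the trace against $\zeta$ gives $Kd\int\zeta+\int D\zeta\cdot Dv\le C\delta^{d-1}$.

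(b) Passing to the limit in $v_n(y)\le v_n(x_n)+Dv_n(x_n)\cdot(y-x_n)+\frac K2|y-x_n|^2$ shows that every limit point of $Dv_n(x_n)$ equals $Dv(x)$. The rest follows from Rademacher's theorem and (a).

(c) Continuity follows from (b). As $\delta\to0$, the functions $z\mapsto(v(x+\delta z)-v(x))/\delta$ converge locally uniformly to the one-sided directional derivative $v'(z)$, because $v-\frac K2|\cdot|^2$ is concave. Their gradients converge a.e.\ by the argument for (b). Thus $V_\delta(v,x)\to V_1(v',0)$. If this limit is zero, then $v'$ is affine on $B_1$, hence linear by homogeneity.
\end{proof}

Next we recall Girsanov's construction. Let $\sigma$ and $b$ be bounded, progressively measurable random fields on a filtered space $(\Omega,\FF,\PP)$. Suppose that $\sigma$ is uniformly Lipschitz in $x$ and that $a=\sigma\sigma^\tau\ge\eps\Id$ with $\eps>0$. Fix a time $s$ and a probability measure $\nu$. On a second space $(\Omega',\PP')$, take $X_s$ with law $\nu$ and an independent Brownian motion $B'$. Solve $dX_t=\sqrt2\,\sigma_t(X_t)dB'_t$, and let $\cE$ be the stochastic exponential of $\int_s^\cdot\theta\cdot dB'$, where $\theta_t:=2^{-1/2}(\sigma^\tau a^{-1}b)_t(X_t)$. Under $\cE_T\,\PP\otimes\PP'$,
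\begin{equation}\label{sde}
dX_t=b_t(X_t)\,dt+\sqrt2\,\sigma_t(X_t)\,dB_t ,
\end{equation}
where $B$ is a Brownian motion in the product filtration. Define the random measure $\mu_t$ by $\la\mu_t,\phi\ra:=\E'[\cE_t\,\phi(X_t)]$.

\begin{lemma}\label{L:fp}
\begin{enumerate}[(a)]
\item $\mu$ is an $\FF$-adapted solution of $\FP(a,b)$ with $\mu_s=\nu$, and $\mu_t(dx)\,dt$ is absolutely continuous.
\item $\bd_4(\mu_t,\mu_{t'})\le\Lambda|t-t'|^{1/2}$, where $\Lambda$ depends only on $d$, $T$, $\|\sigma\|_\infty$ and $\|b\|_\infty$.
\item Fix $\omega\in\Omega$ and let $b$ be continuous in $x$. If $(\sigma^j,b^j)$ obey the same bounds and converge to $(\sigma,b)$ locally uniformly in $x$ for each $t$, then $\mu^j_t\to\mu_t$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
The processes $X$ and $\cE$ are adapted to the product filtration, so $\mu$ is adapted, and It\^o's formula gives the equation. Absolute continuity follows from Krylov's estimate $\int_s^T\la\mu_t,|f(t,\cdot)|\ra dt\le C_\eps\|f\|_{L^{d+1}}$, valid for It\^o processes with bounded coefficients and uniformly elliptic diffusion \cite[Section 2.3]{Kr}. Part (b) is the Burkholder--Davis--Gundy inequality. In (c), Gronwall's lemma gives $\E'\sup_t|X^j_t-X_t|^2\to0$. Hence $\theta^j\to\theta$ boundedly and in measure, and $\cE^j_t\to\cE_t$ in $L^1(\PP')$.
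\end{proof}

\section{The backward stochastic HJB equation}\label{S:hjb}

In this section $(\Omega,\FF,\PP)$ satisfies the usual conditions, and the data are random and do not involve $m$. We call $(\sigma,H,G)$ \emph{admissible} if $\sigma$ and $H$ are progressively measurable, $G$ is $\cF_T$-measurable, and (A1)--(A4) hold uniformly in $(\omega,t)$. No continuity in time is required. The equation is
\begin{equation}\label{hjb}
du_t=\big[-\tr(a_tD^2u_t)+H_t(x,Du_t)\big]dt+dM_t,\qquad u_T=G .
\end{equation}

\subsection{The definition of solutions}

\begin{definition}\label{D:hjb}
A solution of \eqref{hjb} is an adapted c\`adl\`ag process $u$ with values in $\cS_K$, for some deterministic $K$, such that $u_T=G$ and $\la M,\phi\ra$ is a martingale for every $\phi\in C_c^\infty$, where
\[
M_t:=u_t-u_0+\int_0^t\big[\tr(a_rD^2u_r)-H_r(\cdot,Du_r)\big]dr .
\]
\end{definition}

\begin{remark}
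This is \cite[Definition 3.1]{CSS} with the normalization $M_0=0$. Indeed, $\tr(aD^2u)=\dv(aDu)-\dv a\cdot Du$ is bounded in $W^{-1,\infty}$, and by Lemma \ref{L:sc}(a) it is bounded in total variation on unit balls. The same is therefore true of $M$. By density, $\la M,\phi\ra$ is a c\`adl\`ag martingale for all $\phi\in C_c\cup W^{1,1}$, which is the sense given to these terms in \cite[Section 3.1]{CSS}. Conversely, a solution as defined there is uniformly Lipschitz and semiconcave. The equation bounds it in $W^{-1,\infty}$, and hence in $L^\infty$.
\end{remark}

\subsection{Existence on a finite tree}

Let $t_k:=kT/n$. Give $\Omega_n:=(\{-1,1\}^d)^n$ the uniform probability, and denote its coordinates by $\xi_1,\dots,\xi_n$. Let $\cF^n_t$ be generated by the $\xi_k$ with $t_k\le t$.

\begin{proposition}\label{P:tree}
Let $(\sigma,H,G)$ be admissible on $(\Omega_n,\FF^n)$. Suppose that $\sigma$ and $H$ are constant in time on each $[t_k,t_{k+1})$, that $a$ is uniformly elliptic, and that $G\in C^3_b$. Then \eqref{hjb} has a solution $u$, bounded in $C^2_b$, with values in $\cS_K$, where $K$ depends only on $d$, $T$ and the constants in {\rm(A1)--(A4)}. The solutions constructed for two such triples satisfy
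\begin{equation}\label{stab}
\|u-u'\|_\infty\le\|G-G'\|_\infty+T\|a-a'\|_\infty\|D^2u\|_\infty+T\sup_{|p|\le K}|H-H'| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} For $A\ge1$, let $H^A(x,p):=\max_{|\alpha|\le A}[-\alpha\cdot p-L(x,\alpha)]$. By \eqref{L}, $H^A$ is globally Lipschitz and $H^A(\cdot,0)$ is bounded. Set $u_T:=G$. Going backward in $k$, solve at each node of the tree
\[
-\partial_tu-\tr(aD^2u)+H^A(x,Du)=0\ \text{ in }[t_k,t_{k+1})\times\R^d,\qquad u_{t_{k+1}-}=\E[u_{t_{k+1}}\mid\cF^n_{t_k}] .
\]
Here we use the classical fact that such an equation, with a uniformly elliptic $C^{1,1}_b$ matrix, a Hamiltonian as above and a terminal value in $C_b^{2+\gamma}$, $0<\gamma<1$, has a unique solution in $C_b^{1+\gamma/2,\,2+\gamma}$ \cite[Chapter V, Theorem 8.1]{LSU}. The process $u$ is adapted and c\`adl\`ag, and its jumps are martingale differences. Below, $C$ depends only on the quantities allowed for $K$, while $C_A$ may also depend on $A$.

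\emph{Step 2: a control formula.} Fix $(t,x)$ and work conditionally on $\cF^n_t$. Let $b_s(y)$ be the unique maximizer in $H^A_s(y,Du_s(y))$. Let $X$ solve \eqref{sde} with $X_t=x$, and put $\alpha_s:=b_s(X_s)$. For $y\in\R^d$, let $X^y$ solve
\[
dX^y_s=\alpha_s\,ds+\sqrt2\,\sigma_s(X^y_s)\,dB_s,\qquad X^y_t=y ,
\]
so that $X^x=X$. The density $\cE_{t_k}$ does not involve $\xi_k$. Hence $\xi_k$ remains independent of the joint past strictly before $t_k$, and the jumps of $u_s(X^y_s)$ have conditional mean zero. By It\^o's formula between the jumps, $u_s(X^y_s)+\int_t^sL_r(X^y_r,\alpha_r)dr$ is a submartingale, and it is a martingale if $y=x$. Therefore
\begin{equation}\label{J}
u_t(y)\le J(y):=\E\Big[\int_t^TL_s(X^y_s,\alpha_s)ds+G(X^y_T)\Big],\qquad\text{with equality if }y=x .
\end{equation}
The equality gives $u\ge-C$. The same inequality with the control $0$ in place of $\alpha$ gives $u\le C$. Since all the $X^y$ have the same drift, the standard estimate for Lipschitz equations gives
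\begin{equation}\label{flow}
\E\sup_s|X^y_s-X_s|^4\le C|y-x|^4 .
\end{equation}

\emph{Step 3: the Lipschitz bound.} Let $\ell_s:=C_0+\lambda_0L_s(X_s,\alpha_s)$, which is nonnegative by \eqref{L}. By the martingale property and the bound $|u|\le C$, the conditional expectation of $\int_s^T\ell_r\,dr$ given the joint past at time $s$ is at most $C$. It follows that
\[
\E\Big(\int_t^T\ell_s\,ds\Big)^2=2\,\E\int_t^T\ell_s\int_s^T\ell_r\,dr\,ds\le2C^2 .
\]
By \eqref{L},
\[
L_s(X^y_s,\alpha_s)-L_s(X_s,\alpha_s)\le\ell_s|X^y_s-X_s|+C_A|X^y_s-X_s|^2 .
\]
So \eqref{J}, \eqref{flow} and the Cauchy--Schwarz inequality give $u_t(y)-u_t(x)\le C|y-x|+C_A|y-x|^2$. Letting $y\to x$, we get $|Du|\le K_1$ with $K_1$ independent of $A$. Now fix $A\ge\sup_{|p|\le K_1}|D_pH|$. Then $H^A=H$ for $|p|\le K_1$, so $u$ solves \eqref{hjb}.

\emph{Step 4: semiconcavity.} Let $X^\pm:=X^{x\pm z}$, $Y:=X^++X^--2X$ and $\Theta:=|X^+-X|^2+|X^--X|^2$. If $|Df|\le C$ and $D^2f\le C\Id$, Taylor's formula gives
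\begin{equation}\label{taylor}
f(X^+)+f(X^-)-2f(X)\le C(|Y|+\Theta) .
\end{equation}
The process $Y$ starts at $0$ and has no drift. Applying \eqref{taylor} to the entries of $\pm\sigma$, and then using \eqref{flow} and Gronwall's lemma, we obtain $\sup_s\E|Y_s|^2\le C|z|^4$. Since $A$ is now fixed, \eqref{taylor} also applies to $L_s(\cdot,\alpha_s)$, as well as to $G$. Thus
\[
u_t(x+z)+u_t(x-z)-2u_t(x)\le J(x+z)+J(x-z)-2J(x)\le C|z|^2 .
\]

Finally, \eqref{stab} follows from the maximum principle for $u-u'$ on each interval, because conditional expectations do not increase the supremum norm.
\end{proof}

\subsection{A duality estimate}

We return to an arbitrary filtered space and admissible data. Let $u$ be a solution of \eqref{hjb}. Fix $s\in[0,T)$, $\eps\in[0,1]$ and a bounded progressively measurable field $b$. Let $\mu$ be an adapted solution of $\FP(a+\eps\Id,b)$ on $[s,T]$. Define the excess cost and the averaged gap by
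\begin{align*}
\cJ(u;\mu,b)&:=\E\Big[\int_s^T\la\mu_t,L_t(\cdot,b_t)\ra dt+\la\mu_T,G\ra-\la\mu_s,u_s\ra\Big],\\
\Gamma^\delta_t(x)&:=\int\rho_\delta(x-y)\,\Gamma_t\big(x,b_t(x),Du_t(y)\big)\,dy\ \ge0 .
\end{align*}

\begin{proposition}\label{P:dual}
There is a constant $C$, depending only on $d$, $T$, $K$, $\|b\|_\infty$ and the constants in {\rm(A1)--(A4)}, such that for all $\delta\in(0,1]$,
\[
\Big|\cJ(u;\mu,b)-\E\int_s^T\big\la\mu_t,\Gamma^\delta_t+\eps\Delta(\rho_\delta*u_t)\big\ra\,dt\Big|\le C\sqrt{\delta+\eps} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a product rule.} Let $k$ be a smooth kernel vanishing outside $B_1$, and let $v:=k_\delta*u$. Set
\[
R^k(x):=\int k_\delta(x-y)\tr\big[(a(y)-a(x))D^2u(dy)\big],\qquad g:=k_\delta*H(\cdot,Du)-R^k .
\]
By Lemma \ref{L:sc}(a), $|R^k|\le C$, and so $|g|\le C$. By Definition \ref{D:hjb}, $v_t(x)-\int_0^tf_r(x)dr$ is a martingale for each $x$, where $f:=g-\tr(aD^2v)$ is bounded and continuous in $x$. We claim that, for $\Phi(y)=y^2$,
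\begin{multline}\label{prod}
\E\la\mu_T,\Phi(v_T)\ra-\E\la\mu_s,\Phi(v_s)\ra\\
\ge\E\int_s^T\big\la\mu_t,\ \Phi'(v)\,(g+b\cdot Dv+\eps\Delta v)+\Phi''(v)\,|\sigma^\tau Dv|^2\big\ra\,dt ,
\end{multline}
and that equality holds for $\Phi(y)=y$.

To see this, take a partition $(s_i)$ of $[s,T]$, as in \cite[Lemma 3.2]{CSS}, and split each increment of $\la\mu,\Phi(v)\ra$ into
\[
\la\mu_{s_i},\Phi(v_{s_{i+1}})-\Phi(v_{s_i})\ra+\la\mu_{s_{i+1}}-\mu_{s_i},\Phi(v_{s_{i+1}})\ra .
\]
By convexity and the martingale property, the expectation of the first term is at least
\[
\E\int_{s_i}^{s_{i+1}}\la\mu_{s_i},\Phi'(v_{s_i})f_t\ra dt ,
\]
with equality if $\Phi$ is linear. The second term is computed pathwise from the Fokker--Planck equation. Now let the mesh tend to $0$. The path $\mu$ is weakly continuous, and $v$ is bounded in $C^2_b$ and c\`adl\`ag in $C^2_{\rm loc}$. By dominated convergence, the sum of the resulting terms tends to
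\[
\E\int_s^T\big\la\mu_t,\ \Phi'(v)f+\tr\big((a+\eps\Id)D^2\Phi(v)\big)+b\cdot D\Phi(v)\big\ra\,dt .
\]
The terms $\Phi'(v)\tr(aD^2v)$ cancel. Dropping $\eps\Phi''(v)|Dv|^2\ge0$ gives the claim.

\emph{Step 2: kernels of mean zero.} If $\int k=0$, then $|v|\le C\delta$, $|Dv|\le C$ and $|D^2v|\le C/\delta$, because $u$ is Lipschitz. So \eqref{prod} with $\Phi(y)=y^2$ yields
\begin{equation}\label{energy}
\E\int_s^T\la\mu_t,|\sigma^\tau Dv|^2\ra\,dt\le C(\delta+\eps) .
\end{equation}

\emph{Step 3: the commutator.} The kernels $k^{il}(z):=-\partial_i(z_l\rho(z))$ have mean zero, and the functions $v^{il}:=k^{il}_\delta*u$ satisfy
\[
\int\rho_\delta(x-y)(y_l-x_l)\,\partial_{ij}u(dy)=\partial_jv^{il}(x) .
\]
The left side shows that this quantity is symmetric in $i$ and $j$. Expand $a(y)-a(x)$ to first order in the definition of $R^\rho$. By Lemma \ref{L:sc}(a), the remainder contributes $O(\delta)$. Since $\partial_la=\partial_l\sigma\,\sigma^\tau+\sigma\,\partial_l\sigma^\tau$, we get
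\[
R^\rho=\sum_{i,j,l}\partial_la_{ij}\,\partial_jv^{il}+O(\delta)=2\sum_{i,l}\big(\partial_l\sigma\,\sigma^\tau Dv^{il}\big)_i+O(\delta) .
\]
By \eqref{energy} and the Cauchy--Schwarz inequality,
\[
\E\int_s^T\la\mu_t,|R^\rho|\ra\,dt\le C\sqrt{\delta+\eps} .
\]
To conclude, use the equality in \eqref{prod} with $k=\rho$ and $\Phi(y)=y$. Then $|v-u|\le K\delta$, and the Lipschitz continuity of $H$ in $x$ gives
\[
L(\cdot,b)+g+b\cdot Dv=\Gamma^\delta-R^\rho+O(\delta) .\qedhere
\]
\end{proof}

\begin{corollary}\label{C:dual}
Let $\eps=0$. Then $\cJ(u;\mu,b)\ge0$. Suppose in addition that $b=-D_pH(\cdot,Du)$ and that, almost surely and for a.e.\ $t$, $u_t$ is differentiable $\mu_t$-a.e. Then $\cJ(u;\mu,b)=0$ and
\begin{equation}\label{osc}
\E\int_s^T\la\mu_t,V_\delta(u_t,\cdot)\ra\,dt\le C\sqrt\delta\qquad\text{for all }\delta\in(0,1] .
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from $\Gamma^\delta\ge0$ on letting $\delta\to0$. If $b=-D_pH(\cdot,Du)$, then by \eqref{gap} and Lemma \ref{L:sc}(b), $\Gamma^\delta_t\to0$ boundedly at each point where $u_t$ is differentiable. Hence $\cJ=0$. Using Proposition \ref{P:dual} again, now with $\delta$ fixed, we get $\E\int_s^T\la\mu_t,\Gamma^\delta_t\ra dt\le C\sqrt\delta$. Finally, by \eqref{gap},
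\[
V_\delta(u_t,x)\le4\int\rho_\delta(x-y)|Du_t(y)-Du_t(x)|^2dy\le\frac8{c_0}\Gamma^\delta_t(x) .\qedhere
\]
\end{proof}

\subsection{Uniqueness}

The next result is used only in Theorem \ref{T:unique}.

\begin{proposition}\label{P:uniq}
For admissible data, \eqref{hjb} has at most one solution.
\end{proposition}

\begin{proof}
Let $u^1$ and $u^2$ be solutions. Fix $s<T$, $x\in\R^d$, $\eps\in(0,1]$ and an event $A\in\cF_s$ of positive probability. We work under $\PP(\cdot\mid A)$, which preserves the martingale property on $[s,T]$. Let $b:=-D_pH(\cdot,Du^2)$. Lemma \ref{L:fp}(a), applied to the matrix $(\sigma,\sqrt\eps\Id)$, gives a solution $\mu$ of $\FP(a+\eps\Id,b)$ that starts from the Dirac mass at $x$ at time $s$.

Apply Proposition \ref{P:dual} to $u^2$ and let $\delta\to0$. We have $\Gamma^\delta\to0$ a.e., the measure $\mu_t(dx)dt$ is absolutely continuous, and $\Delta(\rho_\delta*u^2)\le Kd$. Hence $\cJ(u^2;\mu,b)\le C\sqrt\eps$.

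Apply it to $u^1$ with $\delta=\sqrt\eps$. Since $\Gamma^\delta\ge0$ and $|\Delta(\rho_\delta*u^1)|\le C/\delta$, we get $\cJ(u^1;\mu,b)\ge-C\eps^{1/4}$.

Subtracting gives $\E[u^1_s(x)-u^2_s(x)\mid A]\le C\eps^{1/4}$. As $\eps$ and $A$ are arbitrary, $u^1_s(x)\le u^2_s(x)$ almost surely. Symmetry and right continuity finish the proof.
\end{proof}

\section{The MFG system}\label{S:mfg}

The data $\sigma$, $H$ and $G$ are again the deterministic functions of the introduction.

\begin{definition}\label{D:mfg}
A \emph{weak solution} of \eqref{mfg} consists of a filtered space $(\Omega,\FF,\PP)$ satisfying the usual conditions, an $\FF$-Brownian motion $W$, and adapted processes $u$, $M$ and $m$ such that:
\begin{enumerate}[(a)]
\item $m$ has paths in $C([0,T];\cP_2)$ and $m_0=\bar m_0$;
\item $(u,M)$ solves \eqref{hjb} in the sense of Definition \ref{D:hjb}, with the data $\wt\sigma_t$, $\wt H_t$, $\wt G$ evaluated along $(W,m)$;
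\item almost surely, $u_t$ is differentiable $m_t$-a.e.\ for a.e.\ $t$, and $m$ solves $\FP\big(\wt a,-D_p\wt H(\cdot,Du)\big)$.
\end{enumerate}
The solution is \emph{strong} if $(u,M,m)$ is adapted to the completed filtration of $W$.
\end{definition}

This is \cite[Definition 4.1]{CSS}. The differentiability in (c) gives a meaning to the product $m\,D_p\wt H(\cdot,Du)$, and it is automatic when $m_t$ has a density.

\subsection{Existence of a weak solution}

\begin{theorem}\label{T:exist}
Assume {\rm(A1)--(A5)} and $\bar m_0\in\cP_2$. Then \eqref{mfg} has a weak solution. If, in addition, \eqref{extra} holds and $\bar m_0$ has a bounded density, then the solution constructed satisfies $\|m_t\|_\infty\le C\|\bar m_0\|_\infty$ for all $t$, almost surely.
\end{theorem}

\subsubsection{The discretized system}

On $\Omega_n$, let $W^n_t:=\sqrt{T/n}\,\sum_{t_k\le t}\xi_k$. Given an $\FF^n$-adapted process $m$ with paths in $C([0,T];\cP_2)$, define, for $t\in[t_k,t_{k+1})$,
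\begin{gather*}
\sigma^n_t:=\big(\wt\sigma_{t_k}(\cdot\,;W^n_{t_k},m_{t_k}),\ n^{-1/2}\Id\big),\qquad
H^n_t:=\wt H_{t_k}(\cdot,\cdot\,;W^n_{t_k},m_{t_k}),\\
G^n:=\rho_{1/n}*\wt G(\cdot\,;W^n_T,m_T) .
\end{gather*}
The $d$ extra columns of $\sigma^n$ add $n^{-1}\Id$ to the diffusion matrix $a^n:=\sigma^n(\sigma^n)^\tau$. These data are admissible, with constants independent of $n$ and $m$.

Proposition \ref{P:tree} gives a solution $u$ of \eqref{hjb} with values in $\cS_K$, where $K$ is independent of $n$ and $m$. Let $b:=-D_pH^n(\cdot,Du)$, and let $\Psi(m)$ be the solution of $\FP(a^n,b)$ starting from $\bar m_0$ that is given by Lemma \ref{L:fp}. By part (b) of that lemma, the paths of $\Psi(m)$ lie in
\[
\cK:=\big\{m\in C([0,T];\cP_2):\ m_0=\bar m_0,\ \ \bd_4(m_t,m_{t'})\le\Lambda|t-t'|^{1/2}\text{ for all }t,t'\big\},
\]
with $\Lambda$ independent of $n$ and $m$. The set $\cK$ is convex, because $\bd_4^4$ is jointly convex. It is compact by the Arzel\`a--Ascoli theorem, because $\bd_4$ is lower semicontinuous and measures at bounded $\bd_4$-distance from $\bar m_0$ have uniformly integrable second moments.

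\begin{proposition}\label{P:fix}
The map $\Psi$ has a fixed point $m^n$ with paths in $\cK$.
\end{proposition}

\begin{proof}
The adapted maps $\Omega_n\to\cK$ form a nonempty compact convex set $\cK_n$, which $\Psi$ maps into itself. Its topology is induced by a norm, namely the supremum over $(\omega,t)$ of the dual bounded-Lipschitz norm.

Let $m^j\to m$ in $\cK_n$. By (A5) and \eqref{stab}, the corresponding value functions converge uniformly. By Lemma \ref{L:sc}(b), the drifts converge locally uniformly in $x$. By Lemma \ref{L:fp}(c), $\Psi(m^j)_t\to\Psi(m)_t$ weakly for every $(\omega,t)$, and compactness turns this into convergence in $\cK_n$. Schauder's theorem now applies.
\end{proof}

From now on, $\sigma^n$, $H^n$, $G^n$, $u^n$, $M^n$ and $b^n$ are the objects associated with $m^n$. Since $u^n_t$ is $C^2$, Corollary \ref{C:dual} applies to $(u^n,m^n,b^n)$ and gives, with $C$ independent of $n$,
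\begin{equation}\label{oscn}
\E\int_0^T\la m^n_t,V_\delta(u^n_t,\cdot)\ra\,dt\le C\sqrt\delta\qquad\text{for all }\delta\in(0,1] .
\end{equation}

\subsubsection{The passage to the limit}

We use the following case of the Meyer--Zheng criterion \cite[Theorem 4]{MZ}. Consider uniformly bounded real c\`adl\`ag processes on $[0,T]$, each the sum of a martingale and an adapted process with $C$-Lipschitz paths. Their laws are tight on the space of c\`adl\`ag paths with the topology of convergence in Lebesgue measure. This topology is separable and metrizable once the value at time $T$ is disregarded.

\begin{proof}[Proof of Theorem \ref{T:exist}]
\emph{Step 1: compactness.} For $\phi\in C_c^\infty$, the processes $\la u^n,\phi\ra$ satisfy the criterion, by Definition \ref{D:hjb} and Lemma \ref{L:sc}(a). Countably many such $\phi$ embed the compact set $\cS_K$ homeomorphically in $\R^{\mathbb N}$. So the $u^n$ are tight as c\`adl\`ag $\cS_K$-valued paths, for convergence in measure. The $m^n$ take values in $\cK$, and $W^n$ converges in law to Brownian motion by Donsker's theorem.

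By Skorokhod's representation theorem \cite[Theorem 6.7]{Bi}, we may realize a subsequence of $Z^n:=(W^n,m^n,u^n)$ on one probability space, so that it converges almost surely to some $Z=(W,m,u)$. Each $Z^n$ is still the same function of the walk $W^n$, and we keep the notation $\FF^n$ for the filtration of this walk. The first two components converge uniformly in time, and $u$ is c\`adl\`ag with values in $\cS_K$. Along a further subsequence, there is a set $I\subset(0,T)$ of full measure such that
\[
u^n_t\to u_t\ \text{ in }\cS_K\quad\text{almost surely, for each }t\in I .
\]
Write $\wt a_t$, $\wt H_t$ and $\wt G$ for the data evaluated along $(W,m)$. By joint continuity, $a^n_t$, $H^n_t$, $D_pH^n_t$ and $G^n$ converge locally uniformly to $\wt a_t$, $\wt H_t$, $D_p\wt H_t$ and $\wt G$.

Set $u_T:=\wt G$. Let $\FF$ be the usual augmentation of the filtration generated by $Z$, and define $M$ by the formula in Definition \ref{D:hjb}. Property (a) of Definition \ref{D:mfg} holds because $m\in\cK$.

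\emph{Step 2: the HJB equation.} Fix $\phi\in C_c^\infty$ and $t\in I$. By Lemma \ref{L:sc}(a) and (b),
\[
\la M^n_T-M^n_t,\phi\ra=\la G^n-u^n_t,\phi\ra+\int_t^T\big\la\tr(a^n_rD^2u^n_r)-H^n_r(\cdot,Du^n_r),\phi\big\ra\,dr
\]
converges boundedly and almost surely to $\la M_T-M_t,\phi\ra$. Take $s_1,\dots,s_j\in I\cap[0,t]$ and a bounded continuous function $\chi$. The variable $\chi(Z^n_{s_1},\dots,Z^n_{s_j})$ is $\cF^n_t$-measurable. It is therefore orthogonal to $\la M^n_T-M^n_t,\phi\ra$ and independent of the increments of $W^n$ after time $t$. In the limit,
\[
\E\big[\chi(Z_{s_1},\dots,Z_{s_j})\,\la M_T-M_t,\phi\ra\big]=0 ,
\]
and the increments of $W$ after time $t$ are independent of $(Z_{s_1},\dots,Z_{s_j})$.

Let $s<t$. Since $Z$ is right continuous and $I$ is dense, the variables $Z_r$ with $r\in I\cap[0,t]$ generate a $\sigma$-field that contains $\cF_s$, up to null sets. Letting $t\downarrow s$ in $I$, we conclude that $\E[\la M_T-M_s,\phi\ra\mid\cF_s]=0$ and that $W$ is an $\FF$-Brownian motion. This proves (b).

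\emph{Step 3: the Fokker--Planck equation.} By Lemma \ref{L:sc}(c), the bound \eqref{oscn} passes to the limit $n\to\infty$ for each fixed $\delta$. Fatou's lemma along a sequence $\delta\to0$ then gives
\[
\E\int_0^T\big\la m_t,\liminf_{\delta\to0}V_\delta(u_t,\cdot)\big\ra\,dt=0 .
\]
By Lemma \ref{L:sc}(c) again, for almost every $(\omega,t)$ the function $u_t$ is differentiable at $m_t$-a.e.\ point $x$. At such a point, Lemma \ref{L:sc}(b) gives
\[
b^n_t(x_n)\to b_t(x):=-D_p\wt H_t(x,Du_t(x))\qquad\text{whenever }x_n\to x .
\]
Represent $m^n_t$ and $m_t$ by almost surely convergent random variables. Dominated convergence gives $\la m^n_t,b^n_t\cdot D\phi\ra\to\la m_t,b_t\cdot D\phi\ra$ for all $\phi\in C_c^\infty$. The other terms of $\FP(a^n,b^n)$ converge directly. This proves (c), so we have a weak solution.

\emph{Step 4: the density bound.} Assume \eqref{extra} and $\bar m_0\in L^\infty$. Since $D^2_{pp}H^n\ge0$ and $D^2u^n\le K\Id$,
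\[
-\dv b^n=\tr D^2_{px}H^n+\tr\big(D^2_{pp}H^nD^2u^n\big)\le C .
\]
Also $\dv\dv a^n\le C$ by (A1). Fix $n$ and $\omega$, and mollify $\sigma^n$ and $b^n$ in $x$. This preserves both bounds. For the resulting smooth coefficients $(a,b)$ and $0\le\phi\in C_c^\infty$, let $\psi\ge0$ solve $-\partial_s\psi=\tr(aD^2\psi)+b\cdot D\psi$ with $\psi_t=\phi$. Then
\[
-\frac d{ds}\int\psi_s=\int(\dv\dv a-\dv b)\,\psi_s\le C\int\psi_s .
\]
So the corresponding solution $\mu$ of $\FP(a,b)$ satisfies $\la\mu_t,\phi\ra=\la\bar m_0,\psi_0\ra\le e^{CT}\|\bar m_0\|_\infty\int\phi$. This inequality passes to $m^n_t$ by Lemma \ref{L:fp}(c), and then to $m_t$.
\end{proof}

\begin{remark}
Under the additional hypotheses of Step 4, the density bound already shows that $u_t$ is differentiable $m_t$-a.e. In that case the existence proof does not need the duality estimate at all.
\end{remark}

\subsection{Uniqueness}

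We now add the Lasry--Lions conditions, in the form used in \cite{CSS}.
\begin{enumerate}
\item[(M)] The matrix $a$ does not depend on $m$, and $H_t(x,p,m)=H^0_t(x,p)-F_t(x,m)$. For $f=F_t$ and $f=G$, we have $\la m-m',f(\cdot,m)-f(\cdot,m')\ra>0$ whenever $m\ne m'$.
\end{enumerate}

\begin{theorem}\label{T:unique}
Assume {\rm(A1)--(A5)}, {\rm(M)} and $\bar m_0\in\cP_2$. Two weak solutions of \eqref{mfg} on the same filtered space and with the same $W$ coincide. Moreover, the law of $(W,u,m)$ is unique, and every weak solution is strong.
\end{theorem}

\begin{proof}
Let $(u^i,m^i)$, $i=1,2$, be two solutions on the same space, with drifts $b^i$. Let $F^i$ and $G^i$ denote $\wt F$ and $\wt G$ evaluated along $(W,m^i)$. The Lagrangians of the two HJB equations differ by $F^1-F^2$. With $s=0$, and with each excess cost computed from its own data,
\begin{multline*}
\cJ(u^1;m^j,b^j)-\cJ(u^2;m^j,b^j)\\
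=\E\Big[\int_0^T\la m^j_t,F^1_t-F^2_t\ra dt+\la m^j_T,G^1-G^2\ra-\la\bar m_0,u^1_0-u^2_0\ra\Big] .
\end{multline*}
By Corollary \ref{C:dual}, this is nonpositive for $j=1$ and nonnegative for $j=2$. Subtracting,
\[
\E\Big[\int_0^T\la m^1_t-m^2_t,F^1_t-F^2_t\ra dt+\la m^1_T-m^2_T,G^1-G^2\ra\Big]\le0 .
\]
Translations preserve strict monotonicity, so $m^1=m^2$. Proposition \ref{P:uniq} then gives $u^1=u^2$, and hence $M^1=M^2$.

The rest is the argument of Yamada and Watanabe \cite{YW}. Given any two weak solutions, realize their laws on one space, with the same $W$ and with $Y^i:=(u^i,m^i)$ conditionally independent given $W$. Let $\cF^i_t$ be generated by $(W,Y^i)$ up to time $t$, and let $A^i\in\cF^i_t$. The increments of $W$ after time $t$ are independent of $\cF^i_t$, so $\PP(A^i\mid W)$ depends only on $W$ up to time $t$. If $\eta$ is an integrable function of $(W,Y^1)$ with $\E[\eta\mid\cF^1_t]=0$, it follows that
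\[
\E\big[\eta\,\mathbf 1_{A^1}\mathbf 1_{A^2}\big]=\E\big[\eta\,\mathbf 1_{A^1}\PP(A^2\mid W)\big]=0 .
\]
Thus $M^1$ and $W$, and likewise $M^2$, are martingales in the joint filtration. By right continuity they remain so in its usual augmentation, and $W$ is a Brownian motion there by L\'evy's theorem. The first part now gives $Y^1=Y^2$, which proves uniqueness in law.

Since $Y^1$ and $Y^2$ are both equal and conditionally independent given $W$, they are a function of $W$. Hence $\mathbf 1_{A^1}=\PP(A^1\mid W)$ for every $A^1\in\cF^1_t$. The right side depends only on $W$ up to time $t$, so the solution is strong.
\end{proof}

\end{document}
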